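\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\I}{\mathrm{i}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\off}{\mathrm{off}}
\newcommand{\out}{\mathrm{out}}
\newcommand{\T}{\mathcal T}

\title{A short proof of Xu's factorization of Stokes matrices\\ at a third order pole}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Xu on skew-Hermitian $n\times n$ systems with a third order pole. It factors their Stokes matrices into those of a system with a second order pole and of $n(n-1)/2$ systems of rank two, whose coefficients are regularized limits along an isomonodromy flow. We obtain these limits, with their error terms, from a single matrix identity for a Schur complement of the Lax matrix. The factorization then follows from one explicit approximate solution and from limits on fixed compact paths, for which no rate of convergence is needed.
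\end{abstract}

\section{Introduction}

The subject of this paper is the $n\times n$ linear system, $n\ge2$,
\begin{equation}\label{zeq}
\frac{\partial F}{\partial z}=L(z,t)F,\qquad L(z,t)=Uz+tD+N+\frac Bz .
\end{equation}
Here $t$ is a real parameter,
\begin{equation}\label{UD}
U=\I\diag(u_1,\ldots,u_n),\quad D=\I\diag(d_1,\ldots,d_n),\qquad u_1<\cdots<u_n,\quad d_1<\cdots<d_n,
\end{equation}
$B$ lies in the space $\mathfrak u(n)$ of skew-Hermitian matrices, and $N$ lies in the subspace $\mathfrak u(n)_{\off}$ of those with zero diagonal. The third order pole $z=\infty$ carries four Stokes matrices $S_0,\ldots,S_3$, whose definition is recalled in Section \ref{sec:stokes}.

Xu \cite{Xu} recently proved that, when $N$ and $B$ move isomonodromically with $t$, they have regularized limits at $t=+\infty$, and that $S_0S_1$ is a product of conjugates of Stokes matrices of simpler systems built from these limits. The two results are Theorems \ref{thm1} and \ref{thm2} below. Our contribution is a simpler proof of both. The only result that we quote without proof is the classical existence and uniqueness of canonical solutions at an irregular singular point.

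Computing monodromy data at a large value of the deformation parameter is a standard method for the Painlev\'e equations \cite{IN,FIKN}, and it was applied to $n\times n$ systems with a second order pole in \cite{Xu19}. On the real axis, \eqref{zeq} is a multistate Landau--Zener model with a Coulomb term. In that setting, Sinitsyn, Yuzbashyan, Chernyak, Patra and Sun \cite{SYCPS} used a zero curvature condition to pull the level crossings apart and write the scattering matrix as a product of two-level factors, at a physical level of rigor. See \cite{Sin} for a recent application to nonlinear equations. For the two theorems below, the proof in \cite{Xu} is the only earlier one that we know, and Section \ref{sec:method} compares it with ours.

\subsection{The isomonodromy flow and its boundary values}

For $k\ne l$ put
\[
s_{kl}=\frac{d_k-d_l}{u_k-u_l}>0,\qquad (\T N)_{kl}=s_{kl}N_{kl},\qquad (\T N)_{kk}=0 .
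\]
The isomonodromy equations \cite{JMU} are
\begin{equation}\label{iso}
\frac{dN}{dt}=[\T N,tD+N]+[D,B],\qquad \frac{dB}{dt}=[\T N,B].
\end{equation}
They express the compatibility of \eqref{zeq} with $\partial_tF=(Dz+\T N)F$, that is,
\begin{equation}\label{lax}
\partial_tL=D+[Dz+\T N,L].
\end{equation}
As in \cite{Xu}, we assume that the $m=n(n-1)/2$ numbers $s_{ij}$, $i<j$, are distinct. We list the pairs $i_a<j_a$ so that
\begin{equation}\label{sep}
s_{i_1j_1}>\cdots>s_{i_mj_m}.
\end{equation}
Powers of a nonzero real number $x$ are taken with $\arg x\in\{0,\pi\}$.

\begin{thm}[{\cite[Theorem 1.1]{Xu}}]\label{thm1}
Under \eqref{UD} and \eqref{sep}, any initial value at $t=1$ in $\mathfrak u(n)_{\off}\times\mathfrak u(n)$ determines a unique real analytic solution of \eqref{iso} on $\mathbb R$ with values in that space. There is exactly one pair $(N_0,B_0)\in\mathfrak u(n)_{\off}\times\mathfrak u(n)$ such that, as $t\to+\infty$,
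\begin{align}
e^{\I s_{ij}(d_i-d_j)t^2/2}\,t^{-(\Lambda_i-\Lambda_j-2q^0_{ij})}N_{ij}(t)&=(N_0)_{ij}+O(t^{-1}),\qquad i\ne j,\label{Nlimit}\\
t^{2\beta-\Lambda}B(t)\,t^{\Lambda-2\beta}&=B_0+O(t^{-1}),\label{Blimit}
\end{align}
where the numbers $q^0_{kl}$ and the diagonal matrices $\beta,\Lambda$ are given by
\[
q^0_{kl}=\frac{(N_0)_{kl}(N_0)_{lk}}{\I(u_k-u_l)},\qquad \beta_k=(B_0)_{kk},\qquad \Lambda_k=\beta_k+\sum_{l\ne k}q^0_{kl}.
\]
\end{thm}

The pair $(N_0,B_0)$ is called the boundary value of the solution.

\subsection{The factorization of the Stokes matrices}

Write $E_{ij}$ for the matrix units. A boundary value defines the limiting systems
\begin{align}
\frac{dY}{d\zeta}&=\Big(D+\frac{B_0}{\zeta}\Big)Y,\label{Yeq}\\
\frac{dK}{d\eta}&=\big(U\eta+(N_0)_{ij}E_{ij}+(N_0)_{ji}E_{ji}\big)K,\qquad i<j.\label{Keq}
\end{align}
The first describes \eqref{zeq} near $z=0$. The second describes it near the crossing point $z_{ij}=-ts_{ij}$, at which two eigenvalues of $Uz+tD$ meet. Let $S_{\out}$ and $S_k^{(ij)}$ be their Stokes matrices. Define diagonal matrices $D_{\out}$ and $D^{(ij)}$ by
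\begin{equation}\label{Dmat}
(D_{\out})_{kk}=\prod_{l\ne k}s_{kl}^{\,q^0_{kl}},\qquad
(D^{(ij)})_{kk}=(-s_{ij})^{\beta_k}\prod_{\substack{l\ne k\\ \{k,l\}\ne\{i,j\}}}(s_{kl}-s_{ij})^{q^0_{kl}},
\end{equation}
and set
\[
T_{\out}=D_{\out}^{-1}S_{\out}D_{\out},\qquad T^{(ij)}=(D^{(ij)})^{-1}S_0^{(ij)}S_1^{(ij)}D^{(ij)} .
\]
The main theorem is the following.

\begin{thm}[{\cite[Theorem 1.3]{Xu}}]\label{thm2}
For every solution in Theorem \ref{thm1} and every $t\in\mathbb R$, the Stokes matrices of \eqref{zeq} satisfy
\begin{equation}\label{fact}
S_0S_1=T_{\out}\,T^{(i_mj_m)}\cdots T^{(i_1j_1)} .
\end{equation}
\end{thm}

Together with $\Lambda$, this product determines all four Stokes matrices, see Section \ref{sec:stokes}.

\subsection{Comparison with the original proof}\label{sec:method}

We take from \cite{Xu} the use of conserved quantities to bound the flow, the two scalings, the plan of crossing the real axis piece by piece, and, with a small change, the diagonal comparison function $\Phi$. The three technical parts of that proof are replaced as follows.

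\paragraph{Boundary values.}
In \cite[Section 2.2]{Xu}, four families of polynomial correctors, of degree up to three, are written down and checked by cancelling monomials. We instead restrict \eqref{lax} to the moving point $z_{ij}$ and reduce $L$ to block form there by a linear equation. This is the Schur complement, or partitioning method, of perturbation theory \cite{Low}. Differentiating the equation once gives the exact identity \eqref{key}, from which the limit of $N$ is read off. The same identity, applied to $tD+N$, gives the limit of $B$.

\paragraph{Near the crossing points and the origin.}
In \cite[Sections 3.2, 3.5 and 3.7]{Xu}, solutions are matched on intervals of radius $t^{1/3}$ in the local variables. This calls for error bounds on growing intervals, and for a non-diagonal gauge transformation at each crossing. Since $S_0S_1$ depends neither on $t$ nor on the radius, we keep the radius fixed while $t\to+\infty$. Diagonal gauges then suffice, because the unwanted entries oscillate and tend weakly to zero. The continuity principle behind this is classical, see Opial \cite{Op}. We give up the rate $O(t^{-1/3})$ for the individual connection matrices, which is not part of either theorem.

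\paragraph{Between these points.}
In \cite[Section 3.6]{Xu}, the matrix $L$ is unitarily diagonalized, and its eigenvalues and the derivatives of its eigenvectors are estimated. We use the rational matrix \eqref{Pdef}, in the spirit of the transformations of Harris and Lutz \cite{HL}. Its error is given exactly by the one-line formula \eqref{res}.

\section{Boundary values via block reduction}

Implied constants may depend on $U$, $D$ and the chosen solution. In this section a prime denotes $d/dt$. For a matrix $A$, we write $\diag A$ for its diagonal part. Let $X$ be the off-diagonal matrix with $N=[U,X]$. Then $\T N=[D,X]$, and for $k\ne l$ we put
\[
q_{kl}=\frac{N_{kl}N_{lk}}{\I(u_k-u_l)}=X_{kl}N_{lk}=-N_{kl}X_{lk}=-q_{lk}.
\]
For skew-Hermitian $N$ this is the purely imaginary number $\I|N_{kl}|^2/(u_k-u_l)$.

\subsection{Conserved quantities and global existence}

The first lemma and its argument are those of \cite[Section 2.1]{Xu}. We include the computation.

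\begin{lem}\label{bounded}
A solution of \eqref{iso} that starts in $\mathfrak u(n)_{\off}\times\mathfrak u(n)$ stays in a bounded subset of that space and is real analytic on $\mathbb R$. The numbers $\Lambda_k=B_{kk}+\sum_{l\ne k}q_{kl}$ are constant along it.
\end{lem}

\begin{proof}
The vector field is polynomial. It is tangent to $\mathfrak u(n)_{\off}\times\mathfrak u(n)$ because $s_{kl}=s_{lk}$ is real. We have $\Lambda=\diag(B+XN)$ and $\diag(X'N)=-\diag(N'X)$, so $\Lambda'=\diag(B'+[X,N'])$. By \eqref{iso} and the Jacobi identity,
\[
B'+[X,N']=\big[D,[X,B-t\T N]\big]+\tfrac13\big[D,[X,[X,N]]\big]-\tfrac13\big[U,[X,[X,\T N]]\big].
\]
Commutators with diagonal matrices have zero diagonal, hence $\Lambda'=0$. The constancy of $\operatorname{tr}B^2$ bounds $B$, and then $\sum_ku_k(\Lambda_k-B_{kk})=\I\sum_{k<l}|N_{kl}|^2$ bounds $N$. So the local analytic solution extends to $\mathbb R$.
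\end{proof}

Until Theorem \ref{thm1} is proved, $\Lambda$ denotes this conserved matrix.

\subsection{Block reduction of a Lax equation}\label{sec:block}

Let $V$ be a diagonal matrix. For any matrix $A$, let $\Pi(A)$ be the result of erasing the entries $A_{kl}$ with $V_k\ne V_l$, and put $A^\perp=A-\Pi(A)$. Let $J(A)$ be obtained from $A^\perp$ by dividing each such entry by $V_k-V_l$. Then
\[
[V,J(A)]=J([V,A])=A^\perp,\qquad \Pi([V,A])=0,\qquad \Pi J=J\Pi=0 .
\]
The maps $\Pi$ and $J$ commute with left and right multiplication by matrices in the image of $\Pi$.

Now let $V$ be constant, and put $\nabla A=A'+[\Omega,A]$ for some diagonal matrix function $\Omega(t)$, which need not be bounded. Thus $\nabla$ is a derivation, $\nabla V=0$, and $\nabla$ commutes with $\Pi$.

\begin{lem}\label{block}
Let $W,X,M_1,H$ be bounded matrix functions of $t\ge1$, with $W$ differentiable, and suppose that
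\begin{equation}\label{Weq}
\nabla W=[M,tV+W]+H,\qquad M=[V,X]+M_1/t .
\end{equation}
Then for large $t$ there are differentiable functions $P=1+O(t^{-1})$ and $\Sigma=\Pi(W)+O(t^{-1})$ such that
\begin{equation}\label{Peq}
t(MP-\nabla P)=\Pi(M_1+XW^\perp)+X^\perp\Sigma+J(H)+O(t^{-1}).
\end{equation}
If $H=O(t^{-2})$, then in addition
\begin{equation}\label{Sigmaeq}
t\nabla\Sigma=\Pi(M_1-WX^\perp)\,\Sigma-\Sigma\,\Pi(M_1+XW^\perp)+O(t^{-1}).
\end{equation}
\end{lem}

\begin{proof}
For large $t$ the linear equation $P=1-t^{-1}J(WP)$ has a unique solution. It is differentiable and satisfies $P=1+O(t^{-1})$, $\Pi(P)=1$ and $t[V,P]=-(WP)^\perp$. Put
\[
\Sigma=\Pi(WP)=t[V,P]+WP,\qquad Z=MP-\nabla P .
\]
Apply $\nabla$ to the second expression for $\Sigma$, and insert \eqref{Weq} and $\nabla P=MP-Z$. The terms $t[V,M]P$ and $WMP$ cancel, leaving
\begin{equation}\label{key}
\nabla\Sigma=[V,P]+M\Sigma+HP-t[V,Z]-WZ .
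\end{equation}
Since $\Pi(\nabla P)=0$ and $\Pi([V,X]P)=-\Pi(X[V,P])$, the definition of $Z$ gives
\[
t\,\Pi(Z)=\Pi(M_1+XW^\perp)+O(t^{-1}).
\]
Since $J(\nabla\Sigma)=0$, applying $J$ to \eqref{key} gives
\[
tZ^\perp+J(WZ)=X^\perp\Sigma+J(H)+O(t^{-1}).
\]
The sum of these two relations shows first that $Z=O(t^{-1})$, and then that \eqref{Peq} holds.

If $H=O(t^{-2})$, applying $\Pi$ to \eqref{key} gives $t\nabla\Sigma=\Pi(M_1)\Sigma-\Pi(W\cdot tZ)+O(t^{-1})$. Substituting \eqref{Peq} for $tZ$ and using $\Pi(W)=\Sigma+O(t^{-1})$, we get \eqref{Sigmaeq}.
\end{proof}

\subsection{Proof of Theorem \ref{thm1}}

Lemma \ref{bounded} gives the global solution and the boundedness of $N$, $X$ and $B$.

\paragraph{The boundary value of $N$.}
Fix $i<j$ and put $s=s_{ij}$. At the crossing point,
\[
L(-st,t)=tV+W,\qquad V=D-sU,\qquad W=N-\frac B{st}.
\]
By \eqref{sep}, $V_i=V_j$ is the only coincidence among the entries of $V$. Equation \eqref{lax} and the chain rule give
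\[
W'=[-stD+\T N,\ tV+W]+\frac B{st^2}.
\]
Subtracting $s(tV+W)$ from the first argument of the commutator does not change its value, and turns that argument into $-st(D+V)+[V,X]+B/t$. Hence \eqref{Weq} holds with
\[
\Omega=st(D+V),\qquad M_1=B,\qquad H=B/(st^2).
\]
The diagonal entries of $\Sigma$ are $O(t^{-1})$, and $\sigma:=\Sigma_{ij}=N_{ij}+O(t^{-1})$. Moreover,
\[
(B-NX^\perp)_{ii}=\Lambda_i-q_{ij},\qquad (B+XN^\perp)_{jj}=\Lambda_j+q_{ij}.
\]
So the $(i,j)$ entry of \eqref{Sigmaeq} is the scalar equation
\begin{equation}\label{sigma}
\sigma'=\Big(-\I s(d_i-d_j)t+\frac{\Lambda_i-\Lambda_j-2q_{ij}}t\Big)\sigma+O(t^{-2}).
\end{equation}
Its coefficient is purely imaginary, so $(|\sigma|^2)'=O(t^{-2})$. Thus $|N_{ij}|^2$ converges with error $O(t^{-1})$. This holds for every pair, and $\Lambda$ is constant. Hence there are purely imaginary constants $q^0_{kl}$ and $\beta_k$ with
\begin{equation}\label{qlimit}
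q_{kl}=q^0_{kl}+O(t^{-1}),\qquad B_{kk}=\beta_k+O(t^{-1}),\qquad \Lambda_k=\beta_k+\sum_{l\ne k}q^0_{kl}.
\end{equation}
We may therefore replace $q_{ij}$ by $q^0_{ij}$ in \eqref{sigma}. The factor in front of $N_{ij}$ in \eqref{Nlimit} is then an integrating factor of modulus one, and its product with $\sigma$ has derivative $O(t^{-2})$. This defines $(N_0)_{ij}$ and proves \eqref{Nlimit} for $i<j$. The case $i>j$ follows by complex conjugation, with $N_0\in\mathfrak u(n)_{\off}$.

\paragraph{The boundary value of $B$.}
The first equation in \eqref{iso} is itself of the form \eqref{Weq}, with
\[
V=D,\qquad W=N,\qquad \Omega=M_1=0,\qquad H=[D,B].
\]
Now $\Pi=\diag$ and $\Sigma=O(t^{-1})$, while $\Pi(XN)=\Lambda-\diag B$ and $J(H)=B-\diag B$. By \eqref{Peq} and \eqref{qlimit},
\[
t\big((\T N)P-P'\big)=B+\Lambda-2\beta+O(t^{-1}).
\]
Consequently $\widehat B=P^{-1}BP=B+O(t^{-1})$ satisfies
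\[
\widehat B'=\big[P^{-1}\big((\T N)P-P'\big),\widehat B\big]=t^{-1}[\Lambda-2\beta,\widehat B]+O(t^{-2}).
\]
As $t^{2\beta-\Lambda}$ is unitary, $t^{2\beta-\Lambda}\widehat B\,t^{\Lambda-2\beta}$ has derivative $O(t^{-2})$. This proves \eqref{Blimit} with some $B_0\in\mathfrak u(n)$.

Finally, any relations of the form \eqref{Nlimit}--\eqref{Blimit} with purely imaginary exponents force $|(N_0)_{kl}|=\lim|N_{kl}|$ and $\diag B_0=\lim\diag B$. So the constants in \eqref{qlimit} are those named in the theorem. For the same reason, any two boundary values have the same exponents, and therefore coincide. \qed

\begin{rmk}
In the first step, the $\{i,j\}$ block of $\Sigma$ is the Schur complement of $L(z_{ij},t)-tV_i\cdot 1$ onto these two indices. The correctors $h_{N,ij}$ and $k_{N,ij}$ of \cite[Section 2.2]{Xu} are the coefficients of $t^{-1}$ and $t^{-2}$ in the expansion of $\sigma$ at fixed $N,B$.
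\end{rmk}

\section{Connection matrices along the real axis}

We fix a solution of \eqref{iso} as in Theorem \ref{thm1}. After the preliminaries of Sections \ref{sec:stokes} and \ref{sec:weak}, we write $S_0S_1$ as a connection matrix from $-\infty$ to $+\infty$. Section \ref{sec:gap} shows that only windows around the crossing points and the origin contribute to it, and Section \ref{sec:window} computes their contributions.

\subsection{Canonical solutions}\label{sec:stokes}

We use the following classical facts, which hold because $U$ and $D$ have distinct eigenvalues, see \cite{BJL,Wa}. Asymptotics are understood on closed subsectors. For $k\in\mathbb Z$, the system \eqref{zeq} has exactly one fundamental solution with
\[
F_k(z)=\big(1+O(z^{-1})\big)e^{Uz^2/2+tDz}z^\Lambda,\qquad z\to\infty,\quad |\arg z-k\pi/2|<\pi/2 .
\]
Here the formal exponent is $\diag(B-NX)=\Lambda$. In the same sectors, \eqref{Keq} has unique solutions with
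\[
K_k(\eta)=\big(1+O(\eta^{-1})\big)e^{U\eta^2/2}\eta^{Q},\qquad Q=q^0_{ij}(E_{ii}-E_{jj}).
\]
The system \eqref{Yeq} has unique solutions $Y_\pm(\zeta)=(1+O(\zeta^{-1}))e^{D\zeta}\zeta^\beta$, in the sectors $|\arg\zeta|<\pi$ and $|\arg\zeta-\pi|<\pi$ respectively. The Stokes matrices are defined by
\[
F_{k+1}=F_kS_k,\qquad K_{k+1}=K_kS_k^{(ij)},\qquad Y_-=Y_+S_{\out}.
\]
The asymptotics make $S_0$ lower and $S_1$ upper unitriangular, so both can be recovered from $S_0S_1$. By uniqueness, $F_{-k}(z)=(F_k(\bar z)^\dagger)^{-1}$ and $F_{k+4}(e^{2\pi\I}z)=F_k(z)e^{2\pi\I\Lambda}$. This gives the other two matrices, $S_{3-k}=e^{-2\pi\I\Lambda}S_k^\dagger e^{2\pi\I\Lambda}$.

From now on all solutions are continued along the real axis, passing above the origin. Put $F_+=F_0$, $F_-=F_2$, $K_+=K_0$ and $K_-=K_2$. The solutions with subscript $\pm$ are then normalized at $\pm\infty$, and
\begin{equation}\label{ratios}
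F_+^{-1}F_-=S_0S_1,\qquad K_+^{-1}K_-=S_0^{(ij)}S_1^{(ij)},\qquad Y_+^{-1}Y_-=S_{\out}.
\end{equation}
On the real axis the diagonal factors in the asymptotics are bounded, and so are their inverses, because $U,D,\Lambda,Q,\beta$ are purely imaginary.

\subsection{Weak limits and isomonodromy}\label{sec:weak}

The propagator of a linear system from $a$ to $b$ is $y(b)y(a)^{-1}$, where $y$ is any fundamental solution.

\begin{lem}\label{weak}
Let $A_\nu$ and $A$ be continuous, uniformly bounded matrix functions on $[a,b]$, and suppose that $I_\nu(x)=\int_a^x(A_\nu-A)$ tends to zero uniformly. Then the propagator of $y'=A_\nu y$ from $a$ to $b$ tends to that of $y'=Ay$.
\end{lem}

\begin{proof}
Let $y_\nu$ and $y$ be the solutions equal to $1$ at $a$. The $y_\nu$ are uniformly bounded by Gronwall's inequality. It remains to integrate the identity
\[
\big(y^{-1}(1-I_\nu)y_\nu\big)'=y^{-1}(AI_\nu-I_\nu A_\nu)y_\nu . \qedhere
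\]
\end{proof}

The next statement is contained in \cite{JMU}. It also follows quickly from the lemma.

\begin{lem}\label{const}
The product $S_0S_1$ does not depend on $t$.
\end{lem}

\begin{proof}
By \eqref{lax}, there is a common fundamental solution $F$ of \eqref{zeq} and $\partial_tF=(Dz+\T N)F$. For real $z\ne0$ put $y_z(t)=z^{-\Lambda}e^{-Uz^2/2-tDz}F(z,t)$, so that $y_z\to F_\pm^{-1}F$ as $z\to\pm\infty$. As a function of $t$, $y_z$ solves a system whose coefficient has entries
\[
c_{kl}(z)\,e^{-\I(d_k-d_l)zt}\,(\T N(t))_{kl},
\]
with $c_{kl}$ bounded. They vanish for $k=l$. For $k\ne l$, an integration by parts shows that their integrals over subintervals of a compact $t$-interval are $O(1/|z|)$. By Lemma \ref{weak} with $A=0$, both matrices $F_\pm^{-1}F$ are independent of $t$, and hence so is $F_+^{-1}F_-$.
\end{proof}

\subsection{Connection matrices outside the windows}\label{sec:gap}

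For $t>0$ and real $z$ different from $0$ and the $z_{ij}$, let $\Phi(z)$ be the diagonal matrix with entries
\begin{equation}\label{Phi}
\Phi_{kk}(z)=e^{\I u_kz^2/2+\I td_kz}\,z^{B_{kk}(t)}\prod_{l\ne k}(z+ts_{kl})^{q_{kl}(t)} .
\end{equation}
This is the function of \cite[Section 3.4]{Xu}, except that the exponents are taken at time $t$ rather than at $t=+\infty$. They are bounded and purely imaginary, so $\Phi^{\pm1}$ is bounded uniformly in $z$ and $t$. With any fundamental solution $F$ of \eqref{zeq}, define the connection matrix
\[
G_t(z,w)=\Phi(z)^{-1}F(z)F(w)^{-1}\Phi(w).
\]
It satisfies $G_t(z,w)G_t(w,v)=G_t(z,v)$. The exponents in \eqref{Phi} add up to $\Lambda_k$, so $\Phi^{-1}F_\pm\to1$ as $z\to\pm\infty$ at fixed $t$. Thus $G_t$ extends to infinite arguments, and \eqref{ratios} gives
\begin{equation}\label{total}
G_t(+\infty,-\infty)=S_0S_1 .
\end{equation}

For $R\ge1$, the \emph{windows} are the $m+1$ real intervals $|z-z_{ij}|<R$ and $|z|<R/t$. We always take $t\ge2$ so large that their closures are disjoint.

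\begin{pro}\label{gap}
If $z$ and $w$ lie in the same component of the complement of the windows in $\mathbb R$, then
\[
G_t(z,w)=1+O(R^{-1}+t^{-1}\log t),
\]
with a constant independent of $z,w,R$ and $t$.
\end{pro}

\begin{proof}
A prime now denotes $\partial_z$. Let $J$ be the map of Section \ref{sec:block} for the diagonal matrix $\Delta=Uz+tD$. It divides the entry $(k,l)$, $k\ne l$, by $\I(u_k-u_l)(z+ts_{kl})$. Put
\begin{equation}\label{Pdef}
P=1-J(A),\qquad A=N+\frac Bz-NJ(N),\qquad \delta=\diag A .
\end{equation}
Then $\Phi'=(\Delta+\delta)\Phi$ by \eqref{Phi}, and $[\Delta,P]=\delta-A$. Hence $(P\Phi)'-LP\Phi=\mathcal E\Phi$, where
\begin{equation}\label{res}
\mathcal E=P'-J(A)\delta+NJ(A-N)+\frac BzJ(A).
\end{equation}

Outside the windows, put $\rho=\max_{k<l}|z+ts_{kl}|^{-1}\le1$ and $\kappa=\rho+|z|^{-1}$. We have $J=O(\rho)$ and $J'=O(\rho^2)$. Therefore $A-N$, $\delta$ and $B/z$ are $O(\kappa)$, and $A'=O(\kappa^2)$. So $J(A)=O(\rho(1+\kappa))$, and each term of \eqref{res} is $O(\rho\kappa(1+\kappa))$. That is,
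\[
P-1=O\Big(\rho+\frac\rho{|z|}\Big),\qquad \mathcal E=O\Big(\rho^2+\frac\rho{|z|}+\frac\rho{z^2}\Big).
\]

To bound these expressions it is enough to replace $\rho$ by $1/|\eta|$, where $\eta=z+ts$ and $s$ is one of the $s_{kl}$, and to work on the set $|z|\ge R/t$, $|\eta|\ge R$. There
\[
\frac1{z\eta}=\frac1{st}\Big(\frac1z-\frac1\eta\Big)=O(R^{-1}).
\]
The set consists of three intervals, on each of which $z\eta$ has constant sign. The primitive $(st)^{-1}\log|z/\eta|$ of $1/(z\eta)$ is $O(t^{-1}\log t)$, since $|z/\eta|\le1+st$ and $|\eta/z|\le1+st^2$. Integrating over the set, we find
\[
\int\frac{dz}{\eta^2}\le\frac2R,\qquad
\int\frac{dz}{|z\eta|}=O\Big(\frac{\log t}t\Big),\qquad
\int\frac{dz}{z^2|\eta|}\le\frac1{st}\Big(\frac{2t}R+\int\frac{dz}{|z\eta|}\Big).
\]
Thus, outside the windows, $\sup\|P-1\|$ and $\int\|\mathcal E\|\,dz$ are $O(\epsilon)$, where $\epsilon=R^{-1}+t^{-1}\log t$.

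Since $L$ is skew-Hermitian for real $z$, we can choose $F$ unitary on the given component. From $(F^{-1}P\Phi)'=F^{-1}\mathcal E\Phi$ we obtain $F(w)^{-1}\Phi(w)=F(z)^{-1}\Phi(z)+O(\epsilon)$. Multiplying on the left by the bounded matrix $\Phi(z)^{-1}F(z)$ gives the claim.
\end{proof}

\subsection{Connection matrices across the windows}\label{sec:window}

\begin{pro}\label{window}
For each fixed $R\ge1$ the following limits exist, and
\begin{align}
\lim_{t\to+\infty}G_t(z_{ij}+R,z_{ij}-R)&=T^{(ij)}+O(R^{-1}),\label{cross}\\
\lim_{t\to+\infty}G_t(R/t,-R/t)&=T_{\out}+O(R^{-1}).\label{origin}
\end{align}
\end{pro}

\begin{proof}
By \eqref{qlimit}, the powers $t^{q_{kl}(t)-q^0_{kl}}$ and $t^{B_{kk}(t)-\beta_k}$ tend to $1$. We use this twice when extracting powers of $t$ from \eqref{Phi}.

\emph{A crossing point.} Put $z=z_{ij}+\eta$ with $|\eta|\le R$, and $V=D-s_{ij}U$. The diagonal matrix
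\[
g(\eta)=e^{Uz_{ij}^2/2+tDz_{ij}+tV\eta}\;t^{\Lambda-Q}
\]
is unitary. In \eqref{Phi}, write $z=t(-s_{ij}+\eta/t)$, and $z+ts_{kl}=t(s_{kl}-s_{ij}+\eta/t)$ for $\{k,l\}\ne\{i,j\}$. Comparison with \eqref{Dmat} shows that, at $\eta=\pm R$,
\[
g(\eta)^{-1}\Phi(z_{ij}+\eta)\longrightarrow\phi(\eta)D^{(ij)},\qquad \phi(\eta)=e^{U\eta^2/2}\eta^Q .
\]
The function $g^{-1}F$ solves a system in $\eta$ with coefficient $U\eta+g^{-1}Ng+O(t^{-1})$. The entries $(i,j)$ and $(j,i)$ of $g^{-1}Ng$ are the left hand sides of \eqref{Nlimit}, so they tend to those of $N_0$. Any other off-diagonal entry has the form $c(t)e^{-t(V_k-V_l)\eta}$, with $c$ bounded and $V_k-V_l$ nonzero and purely imaginary. Its integral over any interval is $O(t^{-1})$.

By Lemma \ref{weak}, the propagator of this system from $-R$ to $R$ tends to that of \eqref{Keq}, which is $K_+(R)S_0^{(ij)}S_1^{(ij)}K_-(-R)^{-1}$. The limit in \eqref{cross} is therefore
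\begin{equation}\label{local}
(D^{(ij)})^{-1}\,\big(\phi(R)^{-1}K_+(R)\big)\,S_0^{(ij)}S_1^{(ij)}\,\big(K_-(-R)^{-1}\phi(-R)\big)\,D^{(ij)} .
\end{equation}
The two factors containing $\phi$ are $1+O(R^{-1})$ by the normalization of $K_\pm$. This proves \eqref{cross}.

\emph{The origin.} Put $z=\zeta/t$ and $g=t^{\Lambda-2\beta}$. Writing $z+ts_{kl}=t(s_{kl}+\zeta/t^2)$ in \eqref{Phi}, we get, at $\zeta=\pm R$,
\[
g^{-1}\Phi(\zeta/t)\longrightarrow\phi(\zeta)D_{\out},\qquad \phi(\zeta)=e^{D\zeta}\zeta^\beta .
\]
On the upper half of the circle $|\zeta|=R$, the function $g^{-1}F$ solves a system in $\zeta$ with coefficient $D+g^{-1}Bg/\zeta+O(t^{-1})$. By \eqref{Blimit}, this tends uniformly to the coefficient of \eqref{Yeq}. Lemma \ref{weak} along the half circle yields \eqref{local} again, with $D_{\out}$, $Y_\pm$, $S_{\out}$ in place of $D^{(ij)}$, $K_\pm$, $S_0^{(ij)}S_1^{(ij)}$. This proves \eqref{origin}.
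\end{proof}

\subsection{Proof of Theorem \ref{thm2}}

Fix $R\ge1$. By \eqref{sep}, the centres of the windows are $z_{i_1j_1}<\cdots<z_{i_mj_m}<0$. Cutting the real axis at the endpoints of the windows splits \eqref{total} into a product of $2m+3$ connection matrices. Of these, $m+2$ are covered by Proposition \ref{gap} and $m+1$ by Proposition \ref{window}. By Lemma \ref{const} the product does not depend on $t$. Letting $t\to+\infty$, we obtain
\[
S_0S_1=T_{\out}\,T^{(i_mj_m)}\cdots T^{(i_1j_1)}+O(R^{-1}),
\]
with a constant independent of $R$. Letting $R\to\infty$ gives \eqref{fact}. \qed

\end{document}
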